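\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ra}{\rightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\hth}{\widehat{\theta}}
\newcommand{\qand}{\quad\textrm{and}\quad}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\BndEnt}{BndEnt}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSU}{PSU}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
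\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}

\begin{document}

\title[Poisson boundaries of dense subgroups]{Poisson boundaries of dense subgroups of arbitrary locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Poisson boundary, Furstenberg discretization, amenable action, Hecke pair}

\begin{abstract}
Let $\theta$ be a spread-out probability measure on a lcsc group $H$, and let $\rho:\Gamma\ra H$ be a homomorphism from a countable group whose image is dense, or merely has a closure of finite covolume. We construct a random walk $\tau$ on $\Gamma$ for which the Poisson boundary $B$ of $(H,\theta)$ is a $\tau$-boundary, and which preserves all finite Furstenberg entropies. The harmonic measure is preserved exactly if $\theta$ has compact support. In general it is preserved up to equivalence, and this cannot be improved. We prove that $B$ can be made the full Poisson boundary of $(\Gamma,\tau)$ if and only if the preimage of some identity neighborhood generates an amenable group. If $\Gamma$ is finitely generated and dense, one can instead arrange that $\tau$ inherits the moments of $\theta$ in the word metric of $\Gamma$. This extends the discretization theorem of Bj\"orklund, Hartman and Oppelmayer beyond totally disconnected groups and bi-invariant measures, and answers their question about a relative Liouville theorem for Hecke pairs.
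\end{abstract}

\maketitle

\section{Introduction}

\subsection{Furstenberg discretizations}

Let $H$ be a locally compact second countable (lcsc) group with left Haar measure $m_H$. A probability measure $\theta$ on $H$ is called \emph{spread-out} if $\theta\ll m_H$ and the semigroup generated by $\supp\theta$ is dense. An \emph{$(H,\theta)$-space} is a standard Borel $H$-space $X$ with a probability measure $\xi$ such that $\theta*\xi=\xi$. We write $h_\theta(X,\xi)$ for its Furstenberg entropy. The $\theta$-proximal spaces, also called \emph{$\theta$-boundaries}, are the factors of the Poisson boundary of $(H,\theta)$, which we always denote by $(B,\nu)$. These notions are recalled in Section \ref{sec:prel}.

Let $\Gamma$ be a countable group and $\rho:\Gamma\ra H$ a homomorphism, through which $\Gamma$ acts on all $H$-spaces. A spread-out $\tau\in\Prob(\Gamma)$ is a \emph{Furstenberg discretization} of $\theta$ if all $\theta$-stationary measures are $\tau$-stationary. The notion originates in Furstenberg's work on lattices \cite{Fu2}. Bj\"orklund, Hartman and Oppelmayer \cite{BHO} noted that his argument also applies if $\rho(\Gamma)$ is dense and $\theta$ has compact support, and they singled out three matters that it leaves open.
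\begin{itemize}
\item[(A1)] Can $\tau$ have finite support when $\Gamma$ is finitely generated?
\item[(A2)] Can $\tau$ be chosen so that $(B,\nu)$ is a $\tau$-boundary?
\item[(A3)] Can one compute the $\tau$-entropies of the $(H,\theta)$-spaces?
\end{itemize}
Their main result \cite[Theorem 1.6 and Corollary 1.9]{BHO} settles (A2) when $H$ is totally disconnected and $\theta$ is bi-invariant under a compact open subgroup $L$. It rests on the bijection $\Gamma/\rho^{-1}(L)\cong H/L$, which has no analogue for connected groups. In the same setting they show that $\rho^{-1}(L)$ must be amenable if $(B,\nu)$ is the whole Poisson boundary of $(\Gamma,\tau)$. They also give sufficient conditions for this maximality, and ask whether it can always be achieved under amenability alone \cite[Question 2]{BHO}.

More is known for lattices, starting with the discretization of Brownian motion by Lyons and Sullivan \cite{LS} and Kaimanovich \cite{Ka1}. Anderson-Sackaney, de Laat, Samei and Wiersma \cite{ALSW} recently discretized bounded compactly supported densities to uniform lattices, with finite moments of all orders. Derimay \cite{De} proved that $B$ is a Poisson boundary of any lattice in $H$, provided that $\theta$ satisfies a Harnack type condition or has a continuous compactly supported density.

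Here we treat dense subgroups and lattices together, for every lcsc group and every spread-out measure. Theorem \ref{thmA} deals with (A2) and (A3), Theorems \ref{thmB} and \ref{thmC} with maximality, and Theorem \ref{thmD} and Example \ref{ex:finite} with (A1).

\subsection{Cofinite homomorphisms and mollifiers}

Throughout, $G$ denotes the closure of $\rho(\Gamma)$ in $H$.

\begin{definition}[Cofinite homomorphism]
We call $\rho$ \emph{$\theta$-cofinite} if the right $H$-space $G\backslash H$ carries a probability measure $\pi$ with $\pi*\theta=\pi$.
\end{definition}

This holds for every $\theta$ if $\rho(\Gamma)$ is dense, if $G$ has finite covolume, or (by the Markov--Kakutani theorem) if $G$ is cocompact.

A general spread-out measure has no Furstenberg discretization at all, because its stationary measures can be too irregular (Example \ref{ex:none}). We therefore allow them to be smoothed within their measure class. Put
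\[
\hth=\sum_{n\geq1}2^{-n}\theta^{*n},
\]
and write $h\mu$ for the left translate of a measure $\mu$ by $h$.

\begin{definition}[Mollifier]
A probability measure $\kappa$ on $H$ is a \emph{$\theta$-mollifier} if there is $\eps>0$ such that $h\hth\geq\eps\kappa$ for all $h$ in some identity neighborhood. It is \emph{neutral} if $\kappa*\xi=\xi$ for every $(H,\theta)$-space $(X,\xi)$.
\end{definition}

Stationary measures are quasi-invariant, so $\kappa*\xi$ is always equivalent to $\xi$.

\begin{proposition}\label{prop:moll}
Let $\theta$ be a spread-out probability measure on $H$.
\begin{itemize}
\item[\textsc{(i)}] Every probability measure with a bounded compactly supported density is a $\theta$-mollifier.
\item[\textsc{(ii)}] If $h\theta\geq c\,\theta$ for some $c>0$ and all $h$ near $e$, then $\theta$ is a neutral $\theta$-mollifier. This applies if $\theta$ is left-invariant under a compact open subgroup.
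\item[\textsc{(iii)}] If $\theta$ has compact support, then a neutral $\theta$-mollifier exists.
\end{itemize}
\end{proposition}

\subsection{Faithful discretizations}

\begin{theorem}\label{thmA}
Let $\theta$ be a spread-out probability measure on a lcsc group $H$, let $\rho:\Gamma\ra H$ be $\theta$-cofinite, and let $\kappa$ be a $\theta$-mollifier. There is a fully supported $\tau\in\Prob(\Gamma)$ such that the following hold for every $(H,\theta)$-space $(X,\xi)$.
\begin{itemize}
\item[\textsc{(P1)}] $\kappa*\xi$ is $\tau$-stationary.
\item[\textsc{(P2)}] $\kappa*\xi$ is $\tau$-proximal if and only if $\xi$ is $\theta$-proximal.
\item[\textsc{(P3)}] $h_\tau(X,\kappa*\xi)=h_\theta(X,\xi)$ whenever the right-hand side is finite.
\item[\textsc{(P4)}] If $\varphi:H\ra\bR$ is a $\theta$-integrable continuous homomorphism, then $\varphi\circ\rho$ is $\tau$-integrable and $\tau(\varphi\circ\rho)=\theta(\varphi)$.
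\end{itemize}
\end{theorem}

We call any such $\tau$ a \emph{faithful discretization} of $(\theta,\kappa)$. Taking $\kappa$ neutral, we obtain positive answers to (A2) and (A3) in the generality in which they were raised.

\begin{corollary}\label{corA}
If $\rho(\Gamma)$ is dense, then every compactly supported spread-out $\theta$ has a Furstenberg discretization $\tau$ for which $(B,\nu)$ is a $\tau$-boundary and $h_\tau(X,\xi)=h_\theta(X,\xi)$ for all $(H,\theta)$-spaces.
\end{corollary}

\begin{remark}
By Proposition \ref{prop:moll} \textsc{(ii)}, no smoothing is needed for the bi-$L$-invariant measures of \cite{BHO} either. In that setting the discretizations moreover fit together into a homomorphism of convolution monoids. We make no such claim in general.
\end{remark}

\subsection{Maximality of the boundary}

\begin{definition}
We say that $\rho$ is \emph{amenable near the identity} if there is an identity neighborhood $W\subset H$ such that $\rho^{-1}(W)$ generates an amenable subgroup of $\Gamma$.
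\end{definition}

Our main result shows that this condition, which does not involve $\theta$, decides whether $B$ is a Poisson boundary of $\Gamma$.

\begin{theorem}\label{thmB}
Under the assumptions of Theorem \ref{thmA}, the following are equivalent.
\begin{itemize}
\item[\textsc{(i)}] $\rho$ is amenable near the identity.
\item[\textsc{(ii)}] There is a faithful discretization $\tau$ of $(\theta,\kappa)$ such that $(B,\kappa*\nu)$ is the Poisson boundary of $(\Gamma,\tau)$.
\item[\textsc{(iii)}] There are a spread-out $\tau\in\Prob(\Gamma)$ and a probability measure $\nu'$ equivalent to $\nu$ such that $(B,\nu')$ is the Poisson boundary of $(\Gamma,\tau)$.
\end{itemize}
\end{theorem}

\begin{remark}
The new implication is \textsc{(i)} $\Rightarrow$ \textsc{(ii)}. We deduce \textsc{(iii)} $\Rightarrow$ \textsc{(i)} from theorems of Zimmer \cite{Zi} and Breuillard--Gelander \cite{BG}.

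Lattices satisfy \textsc{(i)} trivially. Thus Derimay's identification of boundaries holds, at the level of measure classes, for all spread-out measures. (His condition (H) is the hypothesis of Proposition \ref{prop:moll} \textsc{(ii)}. We do not address his first moment bound for non-uniform lattices.) Condition \textsc{(i)} also holds for every amenable $\Gamma$, for the Higman--Thompson groups inside the Neretin groups (see \cite[Section 1]{BHO}), and for $\SL_2(\bZ)\ltimes\bQ^2$ inside $\SL_2(\bR)\ltimes\bR^2$, which is neither discrete nor dense.
\end{remark}

Let $\BndEnt(H,\theta)$ denote the set of entropies of all $\theta$-boundaries.

\begin{corollary}\label{corB}
Suppose that $\rho$ has dense image and is amenable near the identity, and let $\tau$ be as in Theorem \ref{thmB} \textsc{(ii)}. Then the $\tau$-boundaries are exactly the spaces $(X,\kappa*\xi)$, where $(X,\xi)$ is a $\theta$-boundary. If $h_\theta(B,\nu)<\infty$, then $\BndEnt(\Gamma,\tau)=\BndEnt(H,\theta)$.
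\end{corollary}

\subsection{Hecke pairs}

Suppose that $\rho(\Gamma)$ is dense, let $L<H$ be a compact open subgroup with Haar probability measure $m_L$, and put $\Lambda=\rho^{-1}(L)$. In the terminology of \cite{BHO}, a measure $\tau\in\Prob(\Gamma)$ is \emph{$\Lambda$-absorbing} if its image on $\Gamma/\Lambda$ is $\Lambda$-invariant. Its \emph{Hecke completion} is then the bi-$L$-invariant measure $\theta_\tau=\rho_*\tau*m_L$. The next theorem answers \cite[Question 2]{BHO}.

\begin{theorem}\label{thmC}
If $\Lambda$ is amenable, then for every bi-$L$-invariant spread-out $\theta$ there is a spread-out $\Lambda$-absorbing $\tau$ such that $\theta_\tau=\theta$ and $(B,\nu)$ is the Poisson boundary of $(\Gamma,\tau)$.
\end{theorem}

For normal $\Lambda$ and $H=\Gamma/\Lambda$ this is due to Kaimanovich \cite{Ka2}. For trivial $H$ it is the theorem of Kaimanovich--Vershik \cite{KV} and Rosenblatt \cite{Ro}.

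\subsection{Moments in the word metric}

The word length of a dense subgroup of a non-discrete group is unbounded on every non-empty open set, so moment bounds in $H$ do not give moment bounds in $\Gamma$. The latter can nevertheless be arranged. Moments on $H$ refer to the word length of a compact generating set.

\begin{theorem}\label{thmD}
Suppose that $\Gamma$ is finitely generated and that $G$ is cocompact in $H$. Let $\theta$ be spread-out and let $\kappa$ be a $\theta$-mollifier. There is a faithful discretization $\tau$ of $(\theta,\kappa)$ which, in the word metric of $\Gamma$, has a finite exponential moment if $\theta$ does, and a finite moment of order $p>0$ if $\theta$ does.
\end{theorem}

\begin{corollary}\label{corD}
Let $H$ be a connected semisimple Lie group with finite center, $P$ a minimal parabolic subgroup, and $\nu_o$ the probability measure on $H/P$ invariant under a given maximal compact subgroup. Every finitely generated dense subgroup of $H$ carries a fully supported probability measure $\tau$, with a finite exponential moment in the word metric, such that $(H/P,\nu_o)$ is a $\tau$-boundary.
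\end{corollary}

Finitely supported measures with absolutely continuous stationary measures on $H/P$ have been constructed, for instance, by Bourgain \cite{Bo} and Lequen \cite{Le}, but there the density is not prescribed.

\subsection{Limits of the results}

In the first two examples, $H=\PSU(1,1)$ acts on the closed unit disc, $K_o$ is the group of rotations, $\nu_o$ is the normalized arc length on the circle, and $\Gamma<H$ is dense or a lattice.

\begin{example}[Finite support is impossible in general]\label{ex:finite}
Let $\theta$ be bi-$K_o$-invariant, so that $\nu_o$ is $\theta$-stationary. If $\tau*\nu_o=\nu_o$, then the Poisson formula gives $\sum_\gamma\tau(\gamma)q(\gamma0)=q(0)$ for every complex polynomial $q$. If $\tau$ has finite support, choose $q$ with $q(0)=1$ that vanishes at the non-zero points $\gamma0$, $\gamma\in\supp\tau$. It follows that $\supp\tau\subset K_o$, so $\tau$ is not spread-out. Hence the answer to (A1) is negative.
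\end{example}

\begin{example}[Mollifiers are needed]\label{ex:none}
Let $\theta_o$ be absolutely continuous, bi-$K_o$-invariant and fully supported. Pick $a_n\in H$ with $a_n0=r_n:=1-4^{-n}$, and set $\theta=\sum_{n\geq1}2^{-n}a_n\theta_o$. Since $\theta_o*\xi=\nu_o$ for every probability measure $\xi$ on the circle, $\xi=\sum_n2^{-n}a_n\nu_o$ is $\theta$-stationary. Its density
\[
z\mapsto\sum_{n\geq1}2^{-n}\frac{1-r_n^2}{|z-r_n|^2}
\]
is at most $4/|z-1|^2$. It is essentially unbounded near $1$, where the $n$-th term exceeds $2^n$. If $\tau*\xi=\xi$ and $\tau(\gamma)>0$, then $\gamma\xi\leq\xi/\tau(\gamma)$, which forces $\gamma1=1$. As $\Gamma$ does not fix $1$, the measure $\theta$ has no Furstenberg discretization. Unbounded Poisson kernels were exhibited earlier, on the affine group, in \cite{AB}.
\end{example}

\begin{example}[Theorems \ref{thmB} and \ref{thmD} cannot be merged]
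Let $H$ be trivial and $\Gamma=(\bZ/2\bZ)\wr\bZ^3$. Then $\Gamma$ is amenable and $B$ is a point. However, every spread-out measure on $\Gamma$ with a finite first moment has a non-trivial Poisson boundary, see \cite{Er}.
\end{example}

\subsection{The method and its sources}

We let the random walk on $H$ be followed by a \emph{marker}, which is a nearby element of $\Gamma$. At certain random times the position of the walk relative to the marker is drawn afresh from $\kappa$, and along these times the marker performs a random walk on $\Gamma$. This regeneration is the splitting technique of Nummelin \cite{Nu} and Athreya--Ney \cite{AN}. For lattices it amounts to the Lyons--Sullivan procedure in the form used by Derimay \cite{De}, who also modifies $\theta$ to gain a Harnack inequality. Lemma \ref{lem:extend} adapts the extension of harmonic functions from \cite{Ka1,De}, and (P3) is an Abramov formula in the spirit of \cite{HLT,Fo}.

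For a lattice the marker is determined by the position of the walk. For a non-discrete subgroup there are infinitely many candidates and no equivariant way to choose one, so the marker may remember more than the limit of the walk in $B$. The main step is to show that amenability near the identity allows the marker to forget its past while the walk on $H$ is left untouched (Lemmas \ref{lem:asym} and \ref{lem:forget}). The infinite convex combination used there is borrowed from \cite{KV}; see \cite{Ka2,BK} for other versions of this device.

\subsection{Some questions}

\begin{question}
If $\theta$ is symmetric and compactly supported and $\rho(\Gamma)$ is dense, can the measure $\tau$ in Corollary \ref{corA} be chosen symmetric?
\end{question}

\begin{question}
For which dense subgroups can the measure in Theorem \ref{thmB} \textsc{(ii)} be chosen with finite Shannon entropy?
\end{question}

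\section{Preliminaries on stationary spaces}\label{sec:prel}

From now on we write $\gamma x$ for $\rho(\gamma)x$, and $\|\cdot\|$ for the norm of $\ell^1(\Gamma)$.

\subsection{Proximality and the Poisson boundary}

We use the following standard facts, see \cite{Fu1}, \cite[Section 2]{BS} or \cite[Sections 3 and 4]{BHO}. They apply equally to $(\Gamma,\tau)$. Every $(H,\theta)$-space has a compact metrizable model $(M,\xi)$. If $g_1,g_2,\ldots$ are independent with law $\theta$, then $g_1\cdots g_n\xi$ converges almost surely in the weak*-topology. The space is \emph{$\theta$-proximal} if the limit is almost surely a point mass, and this does not depend on the model.

A bounded Borel function $u$ on $H$ is \emph{$\theta$-harmonic} if $u(x)=\int u(xg)\,d\theta(g)$ for all $x$. The Poisson transform, which sends $\phi\in L^\infty(B,\nu)$ to the function $x\mapsto x\nu(\phi)$, is a bijection onto the bounded harmonic functions. Every boundary is a factor of the Poisson boundary. Consequently, a boundary whose Poisson transform is onto is the Poisson boundary.

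\subsection{Entropy}

Let $D(\alpha\|\beta)\in[0,\infty]$ be the relative entropy of two probability measures on a standard Borel space. It equals $\int\log\frac{d\alpha}{d\beta}\,d\alpha$ if $\alpha\ll\beta$, and $\infty$ otherwise. The \emph{Furstenberg entropy} of a $\mu$-stationary measure $\xi$ is
\[
h_\mu(X,\xi)=\int D(g\xi\|\xi)\,d\mu(g).
\]
If $\alpha$ is a random probability measure with mean $\overline\alpha$, the chain rule for relative entropy gives
\begin{equation}\label{eq:chain}
\bE\,D(\alpha\|\beta)=\bE\,D(\alpha\|\overline\alpha)+D(\overline\alpha\|\beta)\quad\textrm{in $[0,\infty]$}.
\end{equation}
In particular $D(\overline\alpha\|\beta)\leq\bE\,D(\alpha\|\beta)$. Since $D$ is unchanged when both arguments are translated by the same element, \eqref{eq:chain} shows that for $\mu$-stationary $\xi$ and all $x$ and $\beta$,
\begin{equation}\label{eq:step}
\int D(xg\xi\|\beta)\,d\mu(g)=h_\mu(X,\xi)+D(x\xi\|\beta).
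\end{equation}

\subsection{The averaged measure}

Let $\theta$ be spread-out and put $\sigma=\sum_{n\geq1}4^{-n}\theta^{*n}$. Both $\sigma$ and $\hth$ have full support. If $W$ is an open identity neighborhood, then $h\mapsto\sigma(hW)$ is positive and lower semicontinuous. Hence, for every identity neighborhood $W$,
\begin{equation}\label{eq:inf}
\inf_{h\in C}\sigma(hW)>0\quad\textrm{for every compact $C\subset H$}.
\end{equation}

\begin{lemma}\label{lem:res}
The measure $\hth$ has the following properties.
\begin{itemize}
\item[\textsc{(i)}] $\hth\geq\sigma*\hth$, and $\hth\geq\psi\,m_H$ for a continuous function $\psi>0$.
\item[\textsc{(ii)}] Every bounded $\hth$-harmonic function is $\theta$-harmonic.
\item[\textsc{(iii)}] An $(H,\theta)$-space $(X,\xi)$ is $\hth$-proximal if and only if it is $\theta$-proximal, and $h_{\hth}(X,\xi)=2h_\theta(X,\xi)$.
\end{itemize}
\end{lemma}

\begin{proof}
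\textsc{(i)} By definition $\hth\geq2^{-n}\theta^{*n}*\hth$ for every $n$. Averaging with weights $2^{-n}$ gives the first claim. Choose a bounded compactly supported $f\geq0$ with $0\neq fm_H\leq\theta$. Then $f*f$ is continuous, compactly supported and non-zero. Since $\hth\geq\frac14\hth*\theta^{*2}$, we can take $\psi(h)=\frac14\int(f*f)(g^{-1}h)\,d\hth(g)$.

\textsc{(ii)} This follows from $2\hth=\theta+\theta*\hth$.

\textsc{(iii)} The $\hth$-walk is the $\theta$-walk observed along an independent random subsequence, so the limit measures agree. By \eqref{eq:step} we have $h_{\theta^{*n}}=nh_\theta$, and $\sum_nn2^{-n}=2$.
\end{proof}

By \textsc{(i)}, $\hth$ is equivalent to $m_H$. In particular, every stationary measure $\xi=\hth*\xi$ is quasi-invariant.

\begin{lemma}\label{lem:compact}
If $\kappa$ is a $\theta$-mollifier and $C\subset H$ is compact, then there is $\eps>0$ such that $h\hth\geq\eps\kappa$ for all $h\in C$.
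\end{lemma}

\begin{proof}
Suppose that $w\hth\geq\eps_o\kappa$ for all $w$ in an open identity neighborhood $W$. Then $h\hth\geq\int hg\hth\,d\sigma(g)\geq\sigma(h^{-1}W)\,\eps_o\kappa$, and \eqref{eq:inf} applies.
\end{proof}

\section{Proof of Proposition \ref{prop:moll}}

\subsection*{Proof of \textsc{(i)} and \textsc{(ii)}}
Let $\kappa$ have a bounded compactly supported density. For $h$ in a compact identity neighborhood, the measures $h^{-1}\kappa$ have uniformly bounded densities and are supported in a fixed compact set. By Lemma \ref{lem:res} \textsc{(i)} they are dominated by a fixed multiple of $\hth$, which proves \textsc{(i)}. For \textsc{(ii)}, note that $h\hth\geq\frac12h\theta\geq\frac c2\theta$.

\subsection*{Proof of \textsc{(iii)}}
Let $K$ be a compact symmetric identity neighborhood containing $\supp\theta$, and let $m_n$ be the restriction of $m_H$ to $K^n$. We claim that for some $c\in(0,1)$,
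\begin{equation}\label{eq:lower}
\hth\geq c^nm_n\quad\textrm{for all $n\geq1$}.
\end{equation}
By Lemma \ref{lem:res} \textsc{(i)} and \eqref{eq:inf}, we can choose $c$ so that $\hth\geq cm_1$ and $\sigma(kK)\geq c$ for all $k\in K^2$. Write $h\in K^{n+1}$ as $kh'$ with $k\in K^2$ and $h'\in K^{n-1}$. Then $g^{-1}h\in K^n$ for all $g\in kK$, so the density of $\sigma*m_n$ at $h$ is at least $c$. Thus $\sigma*m_n\geq cm_{n+1}$, and \eqref{eq:lower} follows by induction from $\hth\geq\sigma*\hth$.

Truncating the density of $\theta$ at a large height $A$, we write $\theta=\theta_0+\theta_1$, where $0\leq\theta_0\leq Am_1$ and $\theta_1\geq0$ has mass $t<c$. Then
\[
\kappa=\sum_{j\geq0}\theta_1^{*j}*\theta_0
\]
is a probability measure. Its $j$-th term is supported in $K^{j+1}$ and has density at most $At^j$. Hence, for $h\in K$,
\[
h^{-1}\kappa\leq A\sum_{j\geq0}t^jm_{j+2}\leq\Big(A\sum_{j\geq0}t^jc^{-j-2}\Big)\hth,
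\]
so $\kappa$ is a mollifier. If $\xi$ is $\theta$-stationary, then iterating $\xi=\theta_0*\xi+\theta_1*\xi$ gives
\[
\xi=\sum_{j<n}\theta_1^{*j}*\theta_0*\xi+\theta_1^{*n}*\xi.
\]
The last term has mass $t^n$, and therefore $\xi=\kappa*\xi$. \qed

\section{Marked random walks}\label{sec:marked}

In this section $\theta$ is spread-out and $\rho$ is $\theta$-cofinite. We fix a measure $R\in\{\theta,\hth\}$, a probability measure $\kappa$ on $H$, a relatively compact open identity neighborhood $V$ and $\eps\in(0,1]$ such that
\begin{equation}\label{eq:minor}
vR\geq\eps\kappa\quad\textrm{for all $v\in V$}.
\end{equation}
We call $(R,\kappa,V,\eps)$ a \emph{splitting}. Put $s=\eps1_V$, and define probability measures $N_v$ on $H$ by
\begin{equation}\label{eq:split}
vR=s(v)\kappa+(1-s(v))N_v\quad\textrm{for $v\in H$},
\end{equation}
with $N_v=\kappa$ if $s(v)=1$.

\subsection{Markings}

For $y\in H$, let $\Gamma_y=\{\gamma\in\Gamma:\gamma^{-1}y\in V\}$. Then $\Gamma_{\gamma y}=\gamma\Gamma_y$. Since $V$ is open, $\rho(\Gamma)V=GV$, so $\Gamma_y$ is non-empty exactly when $y\in GV$.

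\begin{definition}[Marking]
A \emph{marking} is a Borel map $H\ra\Prob(\Gamma)$, $y\mapsto Q_y$, such that $\supp Q_y=\Gamma_y$ for all $y\in GV$.
\end{definition}

Every summable function $w:\Gamma\ra(0,\infty)$ yields a marking $Q^w$. Namely, let $Q^w_y$ be the normalized restriction of $w$ to $\Gamma_y$ if $y\in GV$, and $\delta_e$ otherwise. For any marking,
\begin{equation}\label{eq:sbar}
s(\eta^{-1}y)=\eps1_{GV}(y)\quad\textrm{whenever $Q_y(\eta)>0$}.
\end{equation}

\subsection{The process}

Fix a marking $Q$. Draw $y_0$ from $\kappa$. For $n=0,1,2,\ldots$, perform the following steps, each conditionally on all earlier ones.
\begin{itemize}
\item Draw $\eta_n\in\Gamma$ from $Q_{y_n}$, and put $v_n=\eta_n^{-1}y_n$.
\item Toss a coin $c_n\in\{0,1\}$ which shows $1$ with probability $s(v_n)$.
\item Draw $y_{n+1}$ from $\kappa$ if $c_n=1$, and from $N_{v_n}$ if $c_n=0$.
\end{itemize}
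The marker at time $n$ is $\eta_0\cdots\eta_n$, and the position is
\[
x_n=\eta_0\cdots\eta_{n-1}y_n=\eta_0\cdots\eta_nv_n\in H.
\]
Let $\cF_n$ be generated by everything drawn before the coin $c_n$. By \eqref{eq:split}, the law of $y_{n+1}$ given $\cF_n$ is $v_nR$. Hence
\[
g_{n+1}:=x_n^{-1}x_{n+1}=v_n^{-1}y_{n+1}
\]
has law $R$ and is independent of $\cF_n$. So $(x_n)$ is an $R$-random walk with initial law $\kappa$, whatever the marking is.

Put $T_0=0$ and $T_{j+1}=\min\{n>T_j:c_{n-1}=1\}$. These are stopping times for $(\cF_n)$. We abbreviate $T=T_1$.

\begin{lemma}\label{lem:kac}
We have $\bE T<\infty$.
\end{lemma}

\begin{proof}
Denote images of measures in $G\backslash H$ by a bar, and put $\overline s(Gh)=\eps1_{GV}(h)$. The kernel
\[
\Pi(Gh,\cdot)=\overline{hR}-\overline s(Gh)\,\overline\kappa
\]
on $G\backslash H$ is non-negative. This follows from \eqref{eq:minor} by choosing the representative $h$ in $V$ when that is possible. By \eqref{eq:sbar} and $Gv_n=Gy_n$, the image of $(1-s(v_n))N_{v_n}$ is $\Pi(Gy_n,\cdot)$. By induction, the law of $Gy_n$ restricted to the event $\{T>n\}$ is $\overline\kappa\,\Pi^n$.

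Let $\pi$ be a $\theta$-stationary probability measure on $G\backslash H$. Since $\pi=\pi*\hth$, it has full support, so $\pi(\overline s)>0$. The identity $\pi*R=\pi$ reads $\pi=\pi(\overline s)\overline\kappa+\pi\Pi$. Iterating it gives $\pi\geq\pi(\overline s)\sum_{n\geq0}\overline\kappa\,\Pi^n$. Comparing total masses, we get $\bE T=\sum_{n\geq0}\bP(T>n)\leq1/\pi(\overline s)$.
\end{proof}

At time $T_j$, the variable $y_{T_j}$ is drawn from $\kappa$ independently of the past, and the process starts afresh. Hence all $T_j$ are almost surely finite, and the blocks $(y_n,\eta_n,c_n)_{T_{j-1}\leq n<T_j}$ are independent and identically distributed. So are the products
\[
\omega_j=\eta_{T_{j-1}}\cdots\eta_{T_j-1}\in\Gamma,
\]
and we denote their common law by $\tau_Q$. Let $\cG_j\subset\cF_{T_j}$ be generated by the first $j$ blocks. Then
\begin{equation}\label{eq:regen}
x_{T_j}=\omega_1\cdots\omega_j\,y_{T_j},\quad\textrm{where $y_{T_j}$ has law $\kappa$ and is independent of $\cG_j$}.
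\end{equation}

\subsection{Transfer of stationary spaces}

\begin{proposition}\label{prop:transfer}
Let $(X,\xi)$ be an $(H,\theta)$-space and put $\xi'=\kappa*\xi$.
\begin{itemize}
\item[\textsc{(i)}] $\xi'$ is $\tau_Q$-stationary.
\item[\textsc{(ii)}] $\xi'$ is $\tau_Q$-proximal if and only if $\xi$ is $R$-proximal.
\item[\textsc{(iii)}] If $h_R(X,\xi)<\infty$, then $h_{\tau_Q}(X,\xi')=\bE T\cdot h_R(X,\xi)$.
\item[\textsc{(iv)}] If $\varphi:H\ra\bR$ is an $R$-integrable continuous homomorphism, then $\varphi\circ\rho$ is $\tau_Q$-integrable, with integral $\bE T\cdot R(\varphi)$.
\end{itemize}
\end{proposition}

\begin{proof}
\textsc{(i)} For every bounded Borel function $f$ on $X$, the sequence $x_n\xi(f)$ is a bounded $(\cF_n)$-martingale. Optional stopping and \eqref{eq:regen} give
\[
\xi'(f)=\bE\,x_0\xi(f)=\bE\,x_T\xi(f)=(\tau_Q*\xi')(f).
\]

\textsc{(ii)} We may assume that $X$ is a compact metrizable $H$-space. Let
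\[
\beta=\lim_nx_n\xi=x_0\lim_ng_1\cdots g_n\xi.
\]
Then $\xi$ is $R$-proximal exactly when $\beta$ is almost surely a point mass. For $f\in C(X)$ we have $x_{T_j}\xi(f)=\bE[\beta(f)\mid\cF_{T_j}]$. Conditioning on $\cG_j$ and using \eqref{eq:regen}, we obtain
\[
\omega_1\cdots\omega_j\xi'(f)=\bE[\beta(f)\mid\cG_j].
\]
The $\sigma$-algebras $\cG_j$ increase and together generate the whole process, so the right-hand side tends to $\beta(f)$ almost surely. As $C(X)$ is separable, $\omega_1\cdots\omega_j\xi'\ra\beta$ almost surely, and the claim follows.

\textsc{(iii)} Put $\Phi(x)=D(x\xi\|\xi)$ and $h=h_R(X,\xi)=R(\Phi)$. Since $e\in V$, we have $\kappa(\Phi)\leq h/\eps<\infty$. By \eqref{eq:step}, $\Phi(x_n)-nh$ is a martingale, so
\[
\bE\,\Phi(x_{T\wedge n})=\kappa(\Phi)+h\,\bE(T\wedge n).
\]
By Fatou's lemma, $\bE\,\Phi(x_T)$ is at most the limit of these numbers. On the other hand, $x_{T\wedge n}\xi$ is the conditional mean of $x_T\xi$ given $\cF_{T\wedge n}$, so \eqref{eq:chain} yields $\bE\,\Phi(x_{T\wedge n})\leq\bE\,\Phi(x_T)$. Therefore
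\begin{equation}\label{eq:ent1}
\bE\,\Phi(x_T)=\kappa(\Phi)+h\,\bE T.
\end{equation}
Now let $a=\int D(y\xi\|\xi')\,d\kappa(y)$. By \eqref{eq:chain},
\[
\int\Phi(xy)\,d\kappa(y)=a+D(x\xi'\|\xi)\quad\textrm{for all $x\in H$}.
\]
In particular $\kappa(\Phi)=a+D(\xi'\|\xi)$. Using \eqref{eq:regen}, and then \eqref{eq:step} for the $\tau_Q$-stationary measure $\xi'$, we get
\[
\bE\,\Phi(x_T)=a+\sum_\gamma\tau_Q(\gamma)D(\gamma\xi'\|\xi)=\kappa(\Phi)+h_{\tau_Q}(X,\xi').
\]
Since $\kappa(\Phi)$ is finite, comparison with \eqref{eq:ent1} proves the claim.

\textsc{(iv)} By \eqref{eq:regen}, $\varphi(\rho(\omega_1))=\varphi(y_0)-\varphi(y_T)+\sum_{n=1}^T\varphi(g_n)$. Both $y_0$ and $y_T$ have law $\kappa\leq R/\eps$, so the first two terms are integrable and their means cancel. Wald's identity applies to the sum.
\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{sec:A}

Let $V$ be any relatively compact open identity neighborhood. By Lemma \ref{lem:compact} there is $\eps\in(0,\frac12]$ such that
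\begin{equation}\label{eq:two}
v\hth\geq2\eps\kappa\quad\textrm{for all $v\in V$}.
\end{equation}
We use the splitting $(\hth,\kappa,V,\eps)$ and an \emph{arbitrary} marking $Q$, and set
\begin{equation}\label{eq:tau}
\tau=\Big(1-\frac1{2\bE T}\Big)\delta_e+\frac1{2\bE T}\,\tau_Q.
\end{equation}

\subsection*{Proof that the support is full}
Fix $\gamma\in\Gamma$. By \eqref{eq:two}, $(1-s(v))N_v\geq\frac12v\hth$ for all $v\in H$, and $\hth$ has full support. Hence, given $y_0$ and $\eta_0$, the event that $c_0=0$ and $y_1\in\eta_0^{-1}\gamma V$ has positive probability. On this event $\eta_0^{-1}\gamma\in\Gamma_{y_1}$, so with positive conditional probability $\eta_1=\eta_0^{-1}\gamma$ and $c_1=1$. In that case $\omega_1=\gamma$. Thus $\tau_Q(\gamma)>0$.

\subsection*{Proof of Properties \textsc{(P1)}--\textsc{(P4)}}
The $\tau$-walk is the $\tau_Q$-walk with pauses inserted. The two walks therefore have the same stationary measures, proximal spaces and harmonic functions. So (P1) and (P2) follow from Proposition \ref{prop:transfer} \textsc{(i)}, \textsc{(ii)} and Lemma \ref{lem:res} \textsc{(iii)}. If $h_\theta(X,\xi)<\infty$, then
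\[
h_\tau(X,\kappa*\xi)=\frac{h_{\tau_Q}(X,\kappa*\xi)}{2\bE T}=\frac{h_{\hth}(X,\xi)}2=h_\theta(X,\xi),
\]
which is (P3). Finally, a $\theta$-integrable homomorphism $\varphi$ is $\hth$-integrable with $\hth(\varphi)=2\theta(\varphi)$, so (P4) follows from Proposition \ref{prop:transfer} \textsc{(iv)}. \qed

\subsection*{Proof of Corollary \ref{corA}}
Apply the theorem to the neutral mollifier $\kappa$ from Proposition \ref{prop:moll} \textsc{(iii)}. It remains to see that all entropies are finite. By Lemma \ref{lem:compact} there is $C$ such that $g\kappa\leq C\hth$ for all $g\in\supp\theta$. Then $g\xi=g\kappa*\xi\leq C\xi$, and so $h_\theta(X,\xi)\leq\log C$. \qed

\section{Proof of Theorem \ref{thmB}}

In the first two subsections we work with an arbitrary splitting $(R,\kappa,V,\eps)$.

\subsection{Forgetful markings}

For a marking $Q$, put
\[
Q(\gamma,x)=\gamma Q_{\gamma^{-1}x}\in\Prob(\Gamma).
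\]
This is the law of the new marker when the old marker is $\gamma$ and the walk has moved to $x$. The marker and the position together form a Markov chain on $\Gamma\times H$ with transition operator
\[
P_QF(\gamma,x)=\int_H\sum_{\zeta\in\Gamma}F(\zeta,xg)\,Q(\gamma,xg)(\zeta)\,dR(g).
\]

\begin{definition}[Forgetful marking]
A marking $Q$ is \emph{forgetful} if every bounded Borel function $F$ on $\Gamma\times H$ with $P_QF=F$ is independent of its first variable.
\end{definition}

\begin{lemma}\label{lem:extend}
If $Q$ is forgetful, then every bounded $\tau_Q$-harmonic function $f$ on $\Gamma$ has the form $f(\gamma)=\gamma(\kappa*\nu)(\phi)$ for some $\phi\in L^\infty(B,\nu)$.
\end{lemma}

\begin{proof}
For $v\in H$, let $\bE_v$ refer to the process of Section \ref{sec:marked} started from $v_0=v$, just before the coin $c_0$ is tossed. Define a bounded Borel function by
\[
\Psi(\gamma,v)=\bE_v\big[f(\gamma\eta_1\cdots\eta_{T-1})\,1_{\{T<\infty\}}\big],
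\]
where the product is empty if $T=1$. For $\mu\in\Prob(H)$, put
\[
I(\gamma,\mu)=\int_H\sum_{\eta\in\Gamma}\Psi(\gamma\eta,\eta^{-1}y)\,Q_y(\eta)\,d\mu(y).
\]
By the definition of $\omega_1$ and the harmonicity of $f$,
\begin{equation}\label{eq:Ik}
I(\gamma,\kappa)=\bE f(\gamma\omega_1)=f(\gamma).
\end{equation}
Conditioning on the first step, and then using \eqref{eq:Ik} and \eqref{eq:split}, we find
\[
\Psi(\gamma,v)=s(v)f(\gamma)+(1-s(v))I(\gamma,N_v)=I(\gamma,vR).
\]
For $F(\gamma,x)=\Psi(\gamma,\gamma^{-1}x)$ this identity reads $F=P_QF$. Since $Q$ is forgetful, $F(\gamma,x)=u(x)$ for some function $u$, which is then $R$-harmonic. By Lemma \ref{lem:res} \textsc{(ii)} it is $\theta$-harmonic, so $u(x)=x\nu(\phi)$ for some $\phi\in L^\infty(B,\nu)$. Finally $\Psi(\gamma\eta,\eta^{-1}y)=u(\gamma y)$, so \eqref{eq:Ik} gives
\[
f(\gamma)=\int_Hu(\gamma y)\,d\kappa(y)=\gamma(\kappa*\nu)(\phi).\qedhere
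\]
\end{proof}

\subsection{Construction of forgetful markings}

\begin{lemma}\label{lem:asym}
If $\rho$ is amenable near the identity, then there are markings $Q^1,Q^2,\ldots$ such that
\[
\lim_k\|Q^k(\gamma,x)-Q^k(\gamma',x)\|=0\quad\textrm{for all $\gamma,\gamma'\in\Gamma$ and $x\in H$}.
\]
\end{lemma}

\begin{proof}
Let $W$ be an open identity neighborhood such that $\rho^{-1}(W)$ generates an amenable group $\Lambda$. The closure $U$ of $\rho(\Lambda)$ contains $G\cap W$, so it is an open subgroup of $G$, and $G=\rho(\Gamma)U$. If $\rho(\gamma)\in U$, then $\rho(\lambda^{-1}\gamma)\in W$ for some $\lambda\in\Lambda$, and hence $\gamma\in\Lambda$. Thus $\rho$ identifies $\Gamma/\Lambda$ with $G/U$.

Let $\iota:G\backslash H\ra H$ be a Borel section. The map $x\mapsto x\,\iota(Gx)^{-1}U$ from $H$ to $G/U\cong\Gamma/\Lambda$ is Borel and $\Gamma$-equivariant. Choosing coset representatives, we obtain a Borel map $b:H\ra\Gamma$ with
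\[
b(\gamma x)^{-1}\gamma\,b(x)\in\Lambda\quad\textrm{for all $\gamma\in\Gamma$ and $x\in H$}.
\]
Choose $r_k\in\Prob(\Lambda)$ with $\|\lambda r_k-r_k\|\ra0$ for all $\lambda\in\Lambda$, and set $p_k(x)=b(x)r_k\in\Prob(\Gamma)$. Then
\begin{equation}\label{eq:reiter}
\lim_k\|\gamma p_k(x)-p_k(\gamma x)\|=0\quad\textrm{for all $\gamma\in\Gamma$ and $x\in H$}.
\end{equation}

The measure $p_k(x)$ need not be carried by $\Gamma_x$. To correct this, fix any marking $Q^0$ and define
\[
Q^k_x=\sum_{\zeta\in\Gamma}p_k(x)(\zeta)\,Q^0(\zeta,x).
\]
If $x\in GV$, then each $Q^0(\zeta,x)$ has support $\zeta\Gamma_{\zeta^{-1}x}=\Gamma_x$. So $Q^k$ is a marking. Since $\gamma Q^0(\zeta,\gamma^{-1}x)=Q^0(\gamma\zeta,x)$, we have
\[
Q^k(\gamma,x)=\sum_{\zeta\in\Gamma}\big(\gamma p_k(\gamma^{-1}x)\big)(\zeta)\,Q^0(\zeta,x).
\]
Therefore $\|Q^k(\gamma,x)-Q^k(e,x)\|\leq\|\gamma p_k(\gamma^{-1}x)-p_k(x)\|$, which tends to zero by \eqref{eq:reiter}.
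\end{proof}

\begin{lemma}\label{lem:forget}
If $\rho$ is amenable near the identity, then a forgetful marking exists.
\end{lemma}

\begin{proof}
Let $(Q^k)$ be as in Lemma \ref{lem:asym}. The functions
\[
\Delta_k(\gamma,\gamma',x)=\sup_{l\geq k}\|Q^l(\gamma,x)-Q^l(\gamma',x)\|
\]
are bounded by $2$ and decrease pointwise to zero. We shall find $k_1<k_2<\cdots$ such that the marking $Q=\sum_{j\geq1}2^{-j}Q^{k_j}$ is forgetful.

\medskip
\noindent\textsc{Step I: Two markers following one walk.}
Given a sequence $(k_j)$, consider the following process on a new probability space. Draw $(z_0,z_0',x_0)$ from a fixed probability measure on $\Gamma\times\Gamma\times H$ which is equivalent to the Haar measure. At each time $n\geq1$, draw $g_n$ from $R$ and an integer $J_n\geq1$ with $\bP(J_n=j)=2^{-j}$, independently of each other and of the past. Put $x_n=x_{n-1}g_n$. Then draw $z_n$ and $z_n'$, conditionally independently, from
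\[
Q^{k_{J_n}}(z_{n-1},x_n)\qand Q^{k_{J_n}}(z'_{n-1},x_n).
\]
With respect to the filtration of the whole process, both $(z_n,x_n)$ and $(z_n',x_n)$ are Markov chains with operator $P_Q$.

\medskip
\noindent\textsc{Step II: Choice of the sequence.}
The stopping time $S_j=\min\{n\geq1:J_n\geq j\}$ is almost surely finite. The law of the triple
\[
Y_j=(z_{S_j-1},z'_{S_j-1},x_{S_j})
\]
depends only on $k_1,\ldots,k_{j-1}$, because $J_n<j$ for $n<S_j$. By dominated convergence, we can therefore choose the increasing sequence $(k_j)$ inductively so that
\[
\bE\,\Delta_{k_j}(Y_j)\leq1/j\quad\textrm{for all $j\geq1$}.
\]

\medskip
\noindent\textsc{Step III: Forgetfulness.}
Suppose that $P_QF=F$ and $|F|\leq1$. Then $M_n=F(z_n,x_n)-F(z_n',x_n)$ is a bounded martingale, so $M_0=\bE[M_{S_j}\mid z_0,z_0',x_0]$. At time $S_j$ both markers are drawn using the same $Q^l$, with $l\geq k_j$. Hence the conditional mean of $M_{S_j}$, given everything drawn before these two markers, is at most $\Delta_{k_j}(Y_j)$ in absolute value. It follows that $\bE|M_0|\leq1/j$ for every $j$, so $M_0=0$ almost surely.

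This means that for $m_H$-almost every $x$ we have $F(\zeta,x)=F(e,x)$ for all $\zeta\in\Gamma$. Since $R\ll m_H$, we conclude that for \emph{every} $(\gamma,x)$,
\[
F(\gamma,x)=P_QF(\gamma,x)=\int_HF(e,xg)\,dR(g).
\]
The right-hand side does not depend on $\gamma$.
\end{proof}

\subsection{Proof that \textsc{(i)} implies \textsc{(ii)}}

Take the splitting of Section \ref{sec:A} and a forgetful marking $Q$, and define $\tau$ by \eqref{eq:tau}. Then $\tau$ is a faithful discretization, so $(B,\kappa*\nu)$ is a $\tau$-boundary. The measures $\tau$ and $\tau_Q$ have the same harmonic functions, so the Poisson transform of this boundary is onto by Lemma \ref{lem:extend}. Hence it is the Poisson boundary of $(\Gamma,\tau)$.

That \textsc{(ii)} implies \textsc{(iii)} is clear.

\subsection{Proof that \textsc{(iii)} implies \textsc{(i)}}

We use three known results.
\begin{itemize}
\item[(F1)] The action of $\Gamma$ on the Poisson boundary of a spread-out measure is amenable \cite[Theorem 5.2]{Zi}.
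\item[(F2)] A non-singular action of $\Gamma$ on a standard probability space $(Z,\mu)$ is amenable if and only if there are Borel maps $p_k:Z\ra\Prob(\Gamma)$ with $\int\|\gamma p_k(z)-p_k(\gamma z)\|\,d\mu(z)\ra0$ for all $\gamma\in\Gamma$. This depends only on the class of $\mu$. See \cite[Chapters 3 and 4]{ADR}.
\item[(F3)] If a countable subgroup of a locally compact group $H$ acts amenably on $H$ by left translations, then it contains a relatively open subgroup which is amenable as an abstract group \cite[Theorem 1.10]{BG}.
\end{itemize}
Assume \textsc{(iii)}. By (F1), there are maps $p_k$ on $(B,\nu)$ as in (F2). Define $q_k:H\ra\Prob(\Gamma)$ by $q_k(h)=\int_Bp_k(hz)\,d\nu(z)$. Since $\hth*\nu=\nu$,
\[
\int_H\|\gamma q_k(h)-q_k(\gamma h)\|\,d\hth(h)\leq\int_B\|\gamma p_k(z)-p_k(\gamma z)\|\,d\nu(z)\longrightarrow0
\]
for every $\gamma\in\Gamma$. In particular, the measures $\int q_k\,d\hth\in\Prob(\Gamma)$ are asymptotically invariant under $\ker\rho$. As $\ker\rho$ acts freely on $\Gamma$, it is amenable.

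Since $\hth$ is equivalent to $m_H$, the maps $h\mapsto\rho_*q_k(h)$ show that $\rho(\Gamma)$ acts amenably on $H$. By (F3), some amenable subgroup $\Lambda_o<\rho(\Gamma)$ contains $\rho(\Gamma)\cap W$ for an identity neighborhood $W$. The group $\rho^{-1}(\Lambda_o)$ contains $\rho^{-1}(W)$, and it is amenable because $\ker\rho$ and $\Lambda_o$ are. \qed

\subsection{Proof of Corollary \ref{corB}}

We argue as in \cite[Section 4]{BHO}. By Mackey's point realization theorem, the $\tau$-boundaries correspond to the $\Gamma$-invariant von Neumann subalgebras of $L^\infty(B,\nu)$, and the $\theta$-boundaries to the $H$-invariant ones. These subalgebras are the same, because $\rho(\Gamma)$ is dense and the $H$-action is weak*-continuous. An $H$-map which sends $\nu$ to $\xi$ sends $\kappa*\nu$ to $\kappa*\xi$, and this proves the first claim. Entropy does not increase under factor maps, so the second claim follows from (P3). \qed

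\section{Proof of Theorem \ref{thmC}}

Since $l\theta=\theta$ for all $l\in L$, the quadruple $(\theta,\theta,L,1)$ is a splitting. Since $\Lambda=\rho^{-1}(L)$ is amenable, Lemma \ref{lem:forget} provides a forgetful marking $Q$ for it. We set $\tau=\tau_Q$. Here $G=H$, so $v_0\in L$ and $T=1$ almost surely. Thus
\[
\tau=\int_HQ_y\,d\theta(y),\quad\textrm{where}\quad\supp Q_y=\rho^{-1}(yL).
\]
Under the bijection $\Gamma/\Lambda\cong H/L$, the image of $\tau$ is therefore the image of $\theta$. This shows that $\tau$ is $\Lambda$-absorbing and that $\theta_\tau=\theta*m_L=\theta$.

The formula also shows that $\supp\tau=\rho^{-1}(S)$, where $S=\supp\theta$ is open and bi-$L$-invariant. The semigroup $\bigcup_{n\geq1}S^n$ is a dense union of cosets of $L$, so it equals $H$. If $\rho(\gamma)\in S^{n+1}$, then the open set $S\cap\rho(\gamma)(S^n)^{-1}$ is non-empty and contains some $\rho(\gamma_1)$. Then $\gamma_1\in\supp\tau$ and $\rho(\gamma_1^{-1}\gamma)\in S^n$. By induction on $n$, the measure $\tau$ is spread-out.

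Finally, $\theta*\nu=\nu$, so $(B,\nu)$ is a $\tau$-boundary by Proposition \ref{prop:transfer}. Its Poisson transform is onto by Lemma \ref{lem:extend}, so it is the Poisson boundary of $(\Gamma,\tau)$. \qed

\section{Proof of Theorem \ref{thmD}}

Since $G$ is cocompact, we can choose $V$ in Section \ref{sec:A} so that $\rho(\Gamma)V=GV=H$. In particular, $H$ is generated by a compact symmetric identity neighborhood $K$. Let $|\cdot|_K$ be the associated word length, and let $|\cdot|$ be a word length on $\Gamma$. Fix $a>1$ so large that
\[
Z=\sum_{\gamma\in\Gamma}e^{(1-a)|\gamma|}<\infty.
\]
We use the marking $Q=Q^w$ with $w(\gamma)=e^{-a|\gamma|}$. The measure \eqref{eq:tau} is a faithful discretization, and it suffices to bound the moments of $|\omega_1|$.

\subsection*{The length of one step}
Put $\ell(y)=\min\{|\gamma|:\gamma\in\Gamma_y\}$. By compactness there is a finite set $E\subset\Gamma$ with $\overline VK\subset\rho(E)V$. Then $VK^n\subset\rho(E^n)V$ for all $n$, so for some constant $C$,
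\begin{equation}\label{eq:ell}
\ell(vg)\leq C|g|_K\quad\textrm{for all $v\in V$ and $g\in H$}.
\end{equation}
The $w$-mass of $\Gamma_y$ is at least $e^{-a\ell(y)}$, and hence $\sum_\gamma e^{|\gamma|}Q_y(\gamma)\leq Ze^{a\ell(y)}$. Since $Z\geq1$, Jensen's inequality gives
\begin{equation}\label{eq:expQ}
\sum_\gamma e^{t|\gamma|}Q_y(\gamma)\leq Ze^{ta\ell(y)}\quad\textrm{for $0<t\leq1$}.
\end{equation}
Taking $t=1/(1+\ell(y))$, we get for every $p>0$ a constant $C_p$ such that
\begin{equation}\label{eq:pQ}
\sum_\gamma|\gamma|^pQ_y(\gamma)\leq C_p(1+\ell(y))^p\quad\textrm{for all $y\in H$}.
\end{equation}

Because $GV=H$, every $v_n$ lies in $V$. The coins are therefore independent with bias $\eps$ and may be tossed in advance, and $\bP(T=n)=\eps(1-\eps)^{n-1}$. Let $\bE_n$ denote expectation conditioned on all the coins and on $(y_i,\eta_i)_{i<n}$. The conditional law of $y_n$ is $\kappa$ or $N_{v_{n-1}}$. As $\eps\leq\frac12$, in both cases
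\begin{equation}\label{eq:dom}
\textrm{this law is at most $\eps^{-1}v\hth$ for some $v\in V$}.
\end{equation}

\subsection*{Exponential moments}
Suppose that $\theta$ has a finite exponential moment. For small $t>0$ we have $\int e^{t|g|_K}\,d\theta(g)<2$, and then $\int e^{t|g|_K}\,d\hth(g)<\infty$ by subadditivity. By \eqref{eq:ell}, \eqref{eq:expQ} and \eqref{eq:dom}, there are $t_o>0$ and $A<\infty$ with $\bE_ne^{t_o|\eta_n|}\leq A$ for all $n$. For $0<t\leq t_o$, Jensen's inequality gives $\bE_ne^{t|\eta_n|}\leq A^{t/t_o}$. Since $|\omega_1|\leq\sum_{n<T}|\eta_n|$, we obtain
\[
\bE\,e^{t|\omega_1|}\leq\sum_{n\geq1}\eps(1-\eps)^{n-1}A^{nt/t_o},
\]
which is finite for small $t$.

\subsection*{Polynomial moments}
Suppose that $\theta$ has a finite moment of order $p$. We use the inequality $(\sum_{i=1}^nb_i)^p\leq n^p\sum_{i=1}^nb_i^p$ for $b_i\geq0$. It shows first that $\hth$ has a finite moment of order $p$. By \eqref{eq:ell}, \eqref{eq:pQ} and \eqref{eq:dom}, there is then $A<\infty$ with $\bE_n|\eta_n|^p\leq A$ for all $n$. The same inequality now gives
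\[
\bE|\omega_1|^p\leq A\sum_{n\geq1}\eps(1-\eps)^{n-1}n^{p+1}<\infty.
\]
This proves the theorem. \qed

\subsection*{Proof of Corollary \ref{corD}}
Let $\theta$ be absolutely continuous, compactly supported and bi-invariant under the given maximal compact subgroup, with an identity neighborhood in its support. Since $H$ is connected, $\theta$ is spread-out. By Furstenberg \cite{Fu1}, its Poisson boundary is $(H/P,\nu_o)$. Now apply Theorem \ref{thmD} with a neutral mollifier. \qed

\begin{thebibliography}{99}

\bibitem{ADR} C. Anantharaman-Delaroche and J. Renault, \emph{Amenable groupoids}, Monogr. Enseign. Math. 36, Geneva, 2000.

\bibitem{ALSW} B. Anderson-Sackaney, T. de Laat, E. Samei and M. Wiersma, \emph{Furstenberg discretization with moment control and entropy rigidity}, arXiv:2610.12268.

\bibitem{AN} K. B. Athreya and P. Ney, \emph{A new approach to the limit theory of recurrent Markov chains}, Trans. Amer. Math. Soc. 245 (1978).

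\bibitem{AB} N. Avraham-Re'em and M. Bj\"orklund, \emph{On stationary actions of locally compact groups and their Radon--Nikodym cocycles}, arXiv:2604.09093.

\bibitem{BS} U. Bader and Y. Shalom, \emph{Factor and normal subgroup theorems for lattices in products of groups}, Invent. Math. 163 (2006).

\bibitem{BHO} M. Bj\"orklund, Y. Hartman and H. Oppelmayer, \emph{Random walks on dense subgroups of locally compact groups}, arXiv:2006.15705. Published as \emph{Boundaries of dense subgroups of totally disconnected groups}, Trans. Amer. Math. Soc. 376 (2023), 7045--7085. Numbering refers to the 2020 preprint.

\bibitem{Bo} J. Bourgain, \emph{Finitely supported measures on $\SL_2(\bR)$ which are absolutely continuous at infinity}, in: Geometric aspects of functional analysis, Lecture Notes in Math. 2050, Springer, 2012.

\bibitem{BG} E. Breuillard and T. Gelander, \emph{A topological Tits alternative}, Ann. of Math. 166 (2007). Numbering refers to arXiv:math/0403043.

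\bibitem{BK} T. B\"uhler and V. A. Kaimanovich, \emph{Amenability of groupoids and asymptotic invariance of convolution powers}, arXiv:2005.13752.

\bibitem{De} A. Derimay, \emph{Poisson boundaries of lattices in locally compact groups}, arXiv:2611.14321.

\bibitem{Er} A. Erschler, \emph{Liouville property for groups and manifolds}, Invent. Math. 155 (2004).

\bibitem{Fo} B. Forghani, \emph{Asymptotic entropy of transformed random walks}, Ergodic Theory Dynam. Systems 37 (2017).

\bibitem{Fu1} H. Furstenberg, \emph{A Poisson formula for semi-simple Lie groups}, Ann. of Math. 77 (1963).

\bibitem{Fu2} H. Furstenberg, \emph{Random walks and discrete subgroups of Lie groups}, in: Advances in Probability and Related Topics 1, Dekker, 1971.

\bibitem{HLT} Y. Hartman, Y. Lima and O. Tamuz, \emph{An Abramov formula for stationary spaces of discrete groups}, Ergodic Theory Dynam. Systems 34 (2014).

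\bibitem{Ka1} V. A. Kaimanovich, \emph{Discretization of bounded harmonic functions on Riemannian manifolds and entropy}, in: Potential theory (Nagoya, 1990), de Gruyter, 1992.

\bibitem{Ka2} V. A. Kaimanovich, \emph{The Poisson boundary of amenable extensions}, Monatsh. Math. 136 (2002).

\bibitem{KV} V. A. Kaimanovich and A. M. Vershik, \emph{Random walks on discrete groups: boundary and entropy}, Ann. Probab. 11 (1983).

\bibitem{Le} F. Lequen, \emph{Absolutely continuous Furstenberg measures for finitely-supported random walks}, arXiv:2205.11138.

\bibitem{LS} T. Lyons and D. Sullivan, \emph{Function theory, random paths and covering spaces}, J. Differential Geom. 19 (1984).

\bibitem{Nu} E. Nummelin, \emph{A splitting technique for Harris recurrent Markov chains}, Z. Wahrsch. Verw. Gebiete 43 (1978).

\bibitem{Ro} J. Rosenblatt, \emph{Ergodic and mixing random walks on locally compact groups}, Math. Ann. 257 (1981).

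\bibitem{Zi} R. J. Zimmer, \emph{Amenable ergodic group actions and an application to Poisson boundaries of random walks}, J. Funct. Anal. 27 (1978).

\end{thebibliography}

\end{document}
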